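\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dl}{(D_{\mathrm{left}})^{\alpha}}
\newcommand{\step}[2]{\medskip\noindent\underline{\textbf{Step #1.}} #2\par\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\keywords{Marchaud derivative, fractional Laplacian, Sawyer and Muckenhoupt weights, approximate identity}
\subjclass[2020]{Primary: 26A33, 46E35. Secondary: 35R11, 42B25, 47A60}

\begin{document}

\title[Fractional powers and weighted Sobolev spaces]{A convolution identity for fractional powers\\ and weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

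\begin{abstract}
We give one short proof of the two theorems of Stinga and Vaughan on a.e.~and weighted $L^p$ limits of Marchaud derivatives and fractional Laplacians as the order tends to $1$ or to $0$. For $A=d/dt$ and for $A=-\Delta$ we have $A^su=u+K_s*(Au-u)$, where $K_s$ is a decreasing probability kernel. It concentrates at the origin as $s\to1^-$ and spreads out to infinity as $s\to0^+$. The argument covers all $1\leq p<\infty$ and all Sawyer and Muckenhoupt weights.
\end{abstract}

\maketitle

\section{Introduction and main results}

In 1927, Marchaud \cite{Marchaud} proposed to differentiate a function $u:\R\to\R$ to an order $0<\alpha<1$ by means of the integral
\begin{equation}\label{eq:Marchaud}
\dl u(t)=\frac{1}{\Gamma(-\alpha)}\int_{-\infty}^t\frac{u(\tau)-u(t)}{(t-\tau)^{1+\alpha}}\,d\tau.
\end{equation}
Its rotation invariant counterpart on $\R^n$ is the fractional Laplacian of order $0<s<1$,
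\begin{align}
(-\Delta)^su(x)&=c_{n,s}\lim_{\vep\to0^+}\int_{|x-y|>\vep}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy\label{eq:pv}\\
&=\frac1{\Gamma(-s)}\int_0^\infty\big(e^{t\Delta}u(x)-u(x)\big)\,\frac{dt}{t^{1+s}},\label{eq:heat}
\end{align}
where $c_{n,s}=4^s\pi^{-n/2}\Gamma(n/2+s)/|\Gamma(-s)|$ and $e^{t\Delta}$ is convolution with the heat kernel. On Schwartz functions these operators are the Fourier multipliers $(i\xi)^\alpha$ and $|\xi|^{2s}$, see \cite{Kwasnicki,Samko}. For such functions, therefore, one recovers $u'$ or $-\Delta u$ as the order tends to $1$, and $u$ as it tends to $0$. What happens for rough functions?

Stinga and Vaughan \cite{SV} answered this question in weighted spaces. As in their paper, weights are locally integrable and positive a.e. For $1<p<\infty$, the Sawyer class $A_p^-(\R)$ and the Muckenhoupt class $A_p(\R^n)$ consist of the weights for which, respectively,
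$$M^-u(t)=\sup_{r>0}\frac1r\int_{t-r}^t|u(\tau)|\,d\tau$$
and the Hardy--Littlewood maximal operator $M$ are bounded on weighted $L^p$, see \cite{Sawyer} and \cite[Chapter~7]{Duo}. The classes $A_1^-(\R)$ and $A_1(\R^n)$ are defined by $M^+\omega\leq C\omega$ and $M\nu\leq C\nu$ a.e., where $M^+$ uses the intervals $(t,t+r)$. A function is in the weighted space $W^{k,p}$ if its distributional derivatives of orders $0$ to $k$ are in weighted $L^p$. Fractional powers are taken in the distributional sense of \cite{SV}, which is recalled in Definition~\ref{def:dist}.

\begin{thm}[Stinga--Vaughan; fractional derivatives]\label{thm:der}
Let $1\leq p<\infty$, $\omega\in A_p^-(\R)$ and $u\in L^p(\R,\omega)$.
\begin{enumerate}[$(a)$]
\item Assume that $u\in W^{1,p}(\R,\omega)$. For each $0<\alpha<1$, the distribution $\dl u$ is the function given a.e.~by \eqref{eq:Marchaud}, and
$$\|\dl u\|_{L^p(\R,\omega)}\leq C_{p,\omega}\big(\|u\|_{L^p(\R,\omega)}+\|u'\|_{L^p(\R,\omega)}\big).$$
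As $\alpha\to1^-$, $\dl u\to u'$ a.e.~and in norm. As $\alpha\to0^+$, $\dl u\to u$ a.e. The last limit holds in norm if $p>1$, or if $p=1$ and $M^-u,M^-u'\in L^1(\R,\omega)$.
\item If $\dl u$ lies in $L^p(\R,\omega)$ and has a limit there as $\alpha\to1^-$, then $u\in W^{1,p}(\R,\omega)$, so that $(a)$ applies.
\item If $\dl u$ lies in $L^p(\R,\omega)$ and has a limit there as $\alpha\to0^+$, then $\dl u\to u$ a.e.~and in norm.
\end{enumerate}
\end{thm}

A reflection gives the corresponding statement for right derivatives.

\begin{thm}[Stinga--Vaughan; fractional Laplacians]\label{thm:lap}
Let $1\leq p<\infty$, $\nu\in A_p(\R^n)$ and $u\in L^p(\R^n,\nu)$.
\begin{enumerate}[$(a)$]
\item Assume that $u\in W^{2,p}(\R^n,\nu)$. For each $0<s<1$, the distribution $(-\Delta)^su$ is the function given a.e.~by \eqref{eq:pv} and by \eqref{eq:heat}, the limit in \eqref{eq:pv} exists also in $L^p(\R^n,\nu)$, and
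$$\|(-\Delta)^su\|_{L^p(\R^n,\nu)}\leq C_{n,p,\nu}\big(\|u\|_{L^p(\R^n,\nu)}+\|\Delta u\|_{L^p(\R^n,\nu)}\big).$$
As $s\to1^-$, $(-\Delta)^su\to-\Delta u$ a.e.~and in norm. As $s\to0^+$, $(-\Delta)^su\to u$ a.e. The last limit holds in norm if $p>1$, or if $p=1$ and $Mu,M(D^2u)\in L^1(\R^n,\nu)$.
\item Assume that $(-\Delta)^su$ lies in $L^p(\R^n,\nu)$ and has a limit there as $s\to1^-$. For $p>1$ we have $u\in W^{2,p}(\R^n,\nu)$, so that $(a)$ applies. For $p=1$ we have $D^2u\in\text{\rm weak-}L^1(\R^n,\nu)$.
\item If $(-\Delta)^su$ lies in $L^p(\R^n,\nu)$ and has a limit there as $s\to0^+$, then $(-\Delta)^su\to u$ a.e.~and in norm.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:meaning}
Two points in these statements need to be made precise. First, each fractional power of $u$ is defined only up to a null set. The a.e.~limits refer to representatives that, at almost every point, are continuous in the order. Any two such choices agree for all orders outside a single null set. We show that they exist, and that in $(a)$ they are given by \eqref{eq:Marchaud}--\eqref{eq:heat}.

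Second, integrability of $u$ and $\Delta u$ does not force the distribution $D^2u$ to be a function. In Theorem~\ref{thm:lap}$(b)$ with $p=1$, $D^2u$ stands for the singular integral that represents it in Calder\'on--Zygmund theory. We show that this function is the weak-$L^1(\R^n,\nu)$ limit of the Hessians of the mollifications of $u$. In particular, it is the distributional Hessian whenever the latter is locally integrable.
\end{rem}

These theorems are in the spirit of Bourgain--Brezis--Mironescu \cite{BBM}. In \cite{SV} they are proved separately. The a.e.~limits are obtained there from maximal inequalities and the density of test functions in the weighted Sobolev spaces, and the proofs also use $A_\infty$ estimates and the heat semigroup on weighted spaces. Theorem~\ref{thm:der} was later carried over to the operators $d/dt+a(t)$, which are conjugate to $d/dt$, in \cite{MST}. Norm limits of fractional powers with respect to the exponent are a classical subject, see \cite{Balakrishnan,MS} and, for related recent results, \cite{BGT,DLTYY}. In unweighted $L^p$, the equivalence of the various formulas for $(-\Delta)^s$ is treated by Kwa\'snicki \cite{Kwasnicki}.

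Our purpose is to give a simpler proof of both theorems. It rests on the identity
\begin{equation}\label{eq:main}
A^su=u+K_s*(Au-u),\qquad A=\frac d{dt}\quad\hbox{or}\quad A=-\Delta,
\end{equation}
where $K_s\geq0$ has integral one and is decreasing: on $(0,\infty)$ in the first case, radially in the second. Thus $A^su-u$ is an average of the means of the \emph{fixed} function $Au-u$ over intervals or balls. The limit $s\to1^-$ becomes Lebesgue's differentiation theorem, and the limit $s\to0^+$ says that means over large balls are small. None of the tools listed above is needed, nor are the asymptotics of the constants in \eqref{eq:Marchaud}--\eqref{eq:heat}. The maximal inequalities of \cite{SV} come out as a by-product, in the form
$$\sup_{0<\alpha<1}|\dl u-u|\leq M^-(u'-u),\qquad\sup_{0<s<1}|(-\Delta)^su-u|\leq M(\Delta u+u).$$
See \cite{MazyaShaposhnikova} for earlier pointwise bounds of this kind.

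The ingredients are classical. Identity \eqref{eq:main} is a rearrangement of Balakrishnan's resolvent formula \cite{Balakrishnan}. We prove it with $A^\beta u$, $s<\beta\leq1$, in place of $Au$. This gives the full a.e.~limit in parts $(c)$, whereas identifying the norm limit, as is done in \cite{SV}, yields it only along subsequences. The scalar fact behind the identity is a form of the known operator monotonicity of $(t^\beta-1)/(t^s-1)$, see \cite{NagisaWada,Szabo}, and we verify it with the contour integral familiar from Kato's formula \cite{Kato}. The use of decreasing kernels is standard, see \cite[Proposition~2.7]{Duo} and \cite{Lorente}, and is also a basic tool of \cite{SV}. Besides the maximal theorems and the formulas for Schwartz functions quoted above, we cite only the weighted Calder\'on--Zygmund theorem. As in \cite{SV}, it serves to pass from $\Delta u$ to $D^2u$ in Theorem~\ref{thm:lap}$(b)$.

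Section~\ref{sec:prelim} sets up a common notation for the two operators and proves \eqref{eq:main}. Both theorems are deduced in Section~\ref{sec:proofs}.

\section{Fractional powers and weighted spaces}\label{sec:prelim}

We treat the following two cases together.
$$
\begin{array}{l|c|c}
 &\hbox{Case I }(n=1)&\hbox{Case II }(n\geq1)\\ \hline
\hbox{operator }A\hbox{, its order }m&d/dt,\quad m=1&-\Delta,\quad m=2\\
\hbox{symbol }a(\xi)&i\xi&|\xi|^2\\
\hbox{set }B_r,\ 0<r\leq\infty&(0,r)&\{|y|<r\}\\
\hbox{probability measure }\sigma_r&\delta_r&\hbox{uniform on }\{|y|=r\}\\
\hbox{weight }w&\omega\in A_p^-(\R)&\nu\in A_p(\R^n)
\end{array}
$$
Let $X=L^p(\R^n,w)$, $1\leq p<\infty$, with norm $\|\cdot\|$, and put
$$E_rf(x)=\frac1{|B_r|}\int_{B_r}f(x-y)\,dy,\qquad\M f=\sup_{r>0}E_r|f|.$$
Then $\M=M^-$ in Case I and $\M\leq M$ in Case II.

\subsection{Decreasing kernels on weighted spaces}

There is a constant $C=C_{n,p,w}$ such that
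\begin{equation}\label{eq:means}
\|E_rf\|\leq C\|f\|\quad\hbox{for all }r>0.
\end{equation}
For $p>1$ this follows from the boundedness of $\M$. For $p=1$ it follows from Fubini's theorem, because the mean of $w$ over $y+B_r$ is at most $Cw(y)$ for a.e.~$y$.

A \emph{decreasing kernel} is an integrable function $\eta\geq0$ that vanishes outside $B_\infty$ and is a nonincreasing function of $|y|$ on $B_\infty$. Up to null sets, its level sets are of the form $B_r$. Hence there is a positive measure $\rho$ on $(0,\infty)$, of mass $\int\eta$, such that
\begin{equation}\label{eq:layer}
\eta*f=\int_0^\infty E_rf\,d\rho(r),\quad\hbox{and so}\quad|\eta*f|\leq\M f\int\eta,\quad\|\eta*f\|\leq C\|f\|\int\eta.
\end{equation}
We write $\eta_\vep(y)=\vep^{-n}\eta(y/\vep)$.

\begin{lem}\label{lem:kernels}
Let $f\in X$.
\begin{enumerate}[$(1)$]
\item For every $x$ we have $\sup_{r\geq1}E_r|f|(x)\leq C_x\|f\|$. Moreover, $\M f<\infty$ a.e.
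\item Let $\eta$ be a decreasing kernel of integral one. Then $\eta_\vep*f\to f$ a.e.~and in $X$ as $\vep\to0^+$, and $\eta_\vep*f\to0$ a.e.~as $\vep\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r\geq1$ and $z\in x+B_1$, then $x-B_r\subset z-B_{2r}$, so $E_r|f|(x)\leq2^nE_{2r}|f|(z)$. Take the $L^p(w)$ norm over $z\in x+B_1$ and use \eqref{eq:means} to get the bound in $(1)$. In particular $f$ is locally integrable, and at its Lebesgue points $\M f<\infty$ and $E_rf\to f$ as $r\to0^+$. This limit also holds in $X$, by \eqref{eq:means}, since it does so for continuous functions of compact support. Next, $f\chi_{\{|y|\leq N\}}$ is integrable, so
$$\limsup_{r\to\infty}E_r|f|(x)\leq C_x\|f\chi_{\{|y|>N\}}\|\to0\quad\hbox{as }N\to\infty.$$
Now $(2)$ follows by dominated convergence from $\eta_\vep*f=\int E_{\vep r}f\,d\rho(r)$.
\end{proof}

\subsection{Distributional setting}

Call a function $\psi$ \emph{tame} if $|\psi(y)|\leq C(1+|y|)^{-n-\delta}$ for some $C,\delta>0$ and, in Case I, $\psi$ vanishes near $-\infty$. Then $|\psi|$ is bounded by a multiple of a translate of the decreasing kernel $\max(1,|y|)^{-n-\delta}\chi_{B_\infty}$, whose measure $\rho$ is carried by $[1,\infty)$. By Lemma~\ref{lem:kernels}$(1)$,
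\begin{equation}\label{eq:tame}
|f|*|\psi|(x)\leq C_{x,\psi}\|f\|\quad\hbox{for every }x\hbox{ and every }f\in X.
\end{equation}
Consequently, if $f\in X$, $\psi$ is tame and $|\eta|$ is bounded by a decreasing kernel, then $\eta*f*\psi$ converges absolutely at every point. \emph{We regroup such convolutions without further comment.}

Let $\T$ be the class of tame Schwartz functions. For $\varphi\in\T$ and $0<s\leq1$, $A^s\varphi$ is the function with Fourier transform $a^s\widehat\varphi$. For $s<1$, formulas \eqref{eq:Marchaud} and \eqref{eq:pv}, the latter in polar coordinates, read
\begin{equation}\label{eq:polar}
A^s\varphi=b_s\int_0^\infty(\varphi-\sigma_r*\varphi)\,\frac{dr}{r^{1+ms}},
\end{equation}
with $b_s=1/|\Gamma(-s)|$ in Case I and $b_s=n|B_1|c_{n,s}$ in Case II.

By the fundamental theorem of calculus in Case I, and by Green's formula for the ball in Case II, we have $\delta_0-\sigma_r=Ag_r$, where, respectively,
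$$g_r=\chi_{B_r}\qquad\hbox{and}\qquad g_r(y)=\frac{\chi_{B_r}(y)}{n|B_1|}\int_{|y|}^r\tau^{1-n}\,d\tau.$$
These are decreasing kernels, with integrals $r$ and $r^2/(2n)$. Thus $v-\sigma_r*v=g_r*Av$ for every distribution $v$. Using this for $r<1$ we obtain, for $v\in\T$,
\begin{equation}\label{eq:split}
\int_0^\infty(v-\sigma_r*v)\,\frac{dr}{r^{1+ms}}=k*Av+\frac v{ms}-j*v,
\end{equation}
where
$$k=\int_0^1g_r\,\frac{dr}{r^{1+ms}},\qquad j(y)=\frac{\chi_{B_\infty\setminus B_1}(y)}{n|B_1|\,|y|^{n+ms}}.$$
Since $\int g_r\leq r^m$, $k$ is a decreasing kernel, and it vanishes outside $B_1$. The function $j$ is tame and is bounded by a decreasing kernel. It follows from \eqref{eq:polar} and \eqref{eq:split} that $A^s\varphi$ is tame for every $\varphi\in\T$. So, by \eqref{eq:tame}, the next definition makes sense.

\begin{defn}\label{def:dist}
For $u,f\in X$ and $0<s\leq1$, we write $A^su=f$ if
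$$u*A^s\varphi=f*\varphi\quad\hbox{for all }\varphi\in\T.$$
\end{defn}

For $s<1$ this is the definition by duality used in \cite{SV}, written for the test functions $y\mapsto\varphi(x-y)$. In Case I these are the Schwartz functions vanishing near $+\infty$, and the reflection turns the left derivative into its adjoint, the right derivative. For $s=1$ it is the usual distributional meaning of $Au=f$: one passes from $C_c^\infty$ to $\T$ by cutting off $\varphi$ and using \eqref{eq:tame} and dominated convergence.

\subsection{The identity \eqref{eq:main}}

Fix $0<\beta\leq1$. Complex powers are principal values.

\begin{lem}\label{lem:scalar}
For $0<s<\beta$ there is a probability measure $\mu_s$ on $(0,\infty)$, with a density that is continuous in $s$, such that
\begin{equation}\label{eq:scalar}
F(z):=\frac{z^s-1}{z^\beta-1}=\int_0^\infty\frac\lambda{\lambda+z}\,d\mu_s(\lambda)\quad\hbox{for }z\in\C\setminus(-\infty,0].
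\end{equation}
In particular, at the removable singularity $z=1$,
\begin{equation}\label{eq:moments}
\int_0^\infty\frac\lambda{1+\lambda}\,d\mu_s=\frac s\beta,\qquad\int_0^\infty\frac1{1+\lambda}\,d\mu_s=1-\frac s\beta.
\end{equation}
\end{lem}

\begin{proof}
The function $F$ is holomorphic in the slit plane and continuous up to each side of the cut. It tends to $1$ at the origin and is $O(|z|^{s-\beta})$ at infinity. Cauchy's formula on a keyhole contour gives \eqref{eq:scalar} with $d\mu_s=q(\lambda)\,d\lambda/(\pi\lambda)$, where
$$q(\lambda)=-\operatorname{Im}F(-\lambda+i0)=\frac{\lambda^{s+\beta}\sin\pi(\beta-s)+\lambda^s\sin\pi s-\lambda^\beta\sin\pi\beta}{|\lambda^\beta e^{i\pi\beta}-1|^2}.$$
Let $\theta=s/\beta$. As the sine is concave on $[0,\pi]$, the numerator is at least
$$\big((1-\theta)\lambda^{s+\beta}+\theta\lambda^s-\lambda^\beta\big)\sin\pi\beta,$$
which is nonnegative by the inequality of arithmetic and geometric means. So $\mu_s\geq0$, and letting $z\to0^+$ in \eqref{eq:scalar} shows that its mass is one.
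\end{proof}

For $\beta=1$, which is all that parts $(a)$ and $(b)$ require, $d\mu_s=\frac{\sin\pi s}\pi\frac{\lambda^{s-1}}{1+\lambda}\,d\lambda$.

\begin{thm}\label{thm:identity}
There are decreasing kernels $K_s$, $0<s<\beta$, of integral one, with the following properties.
\begin{enumerate}[$(1)$]
\item If $u,A^\beta u\in X$, then $A^su=u+K_s*(A^\beta u-u)$.
\item If $h\in X$, then $s\mapsto K_s*h(x)$ is continuous for a.e.~$x$. As $s\to\beta^-$, $K_s*h\to h$ a.e.~and in $X$. As $s\to0^+$, $K_s*h\to0$ a.e., and also in $X$ if $\M h\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
The function $1/(1+a)$ is the Fourier transform of a decreasing kernel $G$ of integral one. Namely, $G(y)=e^{-y}\chi_{(0,\infty)}(y)$ in Case I, and $G(y)=\int_0^\infty e^{-t}W_t(|y|)\,dt$ in Case II, where $W_t(r)=(4\pi t)^{-n/2}e^{-r^2/(4t)}$. Define
$$K_s=\int_0^\infty G_{\lambda^{-1/m}}\,d\mu_s(\lambda).$$
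This is again a decreasing kernel of integral one. The integrand has Fourier transform $\lambda/(\lambda+a)$, so $\widehat{K_s}(\xi)=F(a(\xi))$ for $\xi\neq0$. Therefore
\begin{equation}\label{eq:test}
A^s\varphi=\varphi+K_s*(A^\beta\varphi-\varphi)\quad\hbox{for }\varphi\in\T.
\end{equation}
Convolving with $u$ we get $u*A^s\varphi=\big(u+K_s*(A^\beta u-u)\big)*\varphi$, which is $(1)$.

For $(2)$, put $R_\lambda h=G_{\lambda^{-1/m}}*h$, so that $K_s*h=\int R_\lambda h\,d\mu_s(\lambda)$ wherever $\M h<\infty$. By \eqref{eq:moments}, the mass of $\mu_s$ moves to $\lambda=\infty$ as $s\to\beta^-$ and to $\lambda=0$ as $s\to0^+$. By \eqref{eq:layer} and Lemma~\ref{lem:kernels}, for a.e.~$x$ the functions
$$|R_\lambda h(x)-h(x)|,\qquad\|R_\lambda h-h\|,\qquad|R_\lambda h(x)|$$
are bounded in $\lambda$. The first two tend to $0$ as $\lambda\to\infty$, and the third as $\lambda\to0^+$. Integrating them against $\mu_s$ gives the first three limits. The last one follows by dominated convergence, since $|K_s*h|\leq\M h$. Finally, probability densities that converge pointwise to a probability density converge in $L^1$ (Scheff\'e's lemma). Hence $K_s*h(x)$ is continuous in $s$ wherever $\M h(x)<\infty$.
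\end{proof}

\section{Proof of Theorems \ref{thm:der} and \ref{thm:lap}}\label{sec:proofs}

We write $s$ for the order in both theorems. In parts $(a)$ and $(b)$ we take $\beta=1$.

\subsection{Proof of parts $(a)$}

We only use that $u,Au\in X$.

\step{1}{The norm estimate and the limits in $s$.}

Let $h=Au-u$. By Theorem~\ref{thm:identity}$(1)$ and \eqref{eq:layer}, $A^su=u+K_s*h$ lies in $X$ and $\|A^su\|\leq\|u\|+C\|h\|$. All the limits are given by Theorem~\ref{thm:identity}$(2)$. Indeed, $\M h\in X$ holds automatically if $p>1$, and follows from the additional hypothesis if $p=1$.

\step{2}{Formulas \eqref{eq:Marchaud} and \eqref{eq:pv}.}

For each $r$, the locally integrable functions $u-\sigma_r*u$ and $g_r*Au$ agree a.e. Hence they agree for a.e.~$(x,r)$, and
$$H_s:=\int_0^\infty|u-\sigma_r*u|\,\frac{dr}{r^{1+ms}}\leq k*|Au|+\frac{|u|}{ms}+j*|u|\quad\hbox{a.e.}$$
By \eqref{eq:layer}, $H_s\in X$, and \eqref{eq:split} holds a.e.~for $v=u$. For $\varphi\in\T$,
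$$b_s\Big(k*Au+\frac u{ms}-j*u\Big)*\varphi=u*b_s\Big(k*A\varphi+\frac\varphi{ms}-j*\varphi\Big)=u*A^s\varphi.$$
By Definition~\ref{def:dist}, this means that
\begin{equation}\label{eq:formula}
A^su=b_s\int_0^\infty(u-\sigma_r*u)\,\frac{dr}{r^{1+ms}}\quad\hbox{a.e.}
\end{equation}
In Case I this is \eqref{eq:Marchaud}. In Case II, restricting the integral to $r>\vep$ gives the truncated expression in \eqref{eq:pv}. The truncations converge wherever $H_s<\infty$ and are dominated by $b_sH_s$, so they converge in $X$ as well.

At almost every $x$, $H_s(x)$ is finite for all rational $s\in(0,1)$. At such points the right side of \eqref{eq:formula} is continuous in $s\in(0,1)$, by dominated convergence. So it agrees with the representative of Step 1 for all $s$ outside a single null set.

\step{3}{Formula \eqref{eq:heat}.}

In Case II, polar coordinates and the substitution $\tau=r^2/(4t)$ give, respectively,
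$$u-e^{t\Delta}u=n|B_1|\int_0^\infty(u-\sigma_r*u)\,W_t(r)\,r^{n-1}\,dr,\qquad\int_0^\infty W_t(r)\,\frac{dt}{t^{1+s}}=\frac{|\Gamma(-s)|\,c_{n,s}}{r^{n+2s}}.$$
Integrate the first identity against $t^{-1-s}\,dt/|\Gamma(-s)|$. Fubini's theorem applies wherever $H_s<\infty$, and shows that \eqref{eq:heat} equals the right side of \eqref{eq:formula}.\qed

\subsection{Proof of parts $(b)$}

Let $A^su\to v$ in $X$ as $s\to1^-$.

\step{1}{We have $Au=v$.}

Let $\varphi\in C_c^\infty(B_1)$. Then $h=u*(A\varphi-\varphi)$ lies in $X$ by \eqref{eq:means}. Using in turn \eqref{eq:tame}, \eqref{eq:test} and Theorem~\ref{thm:identity}$(2)$,
$$v*\varphi=\lim_{s\to1^-}u*A^s\varphi=\lim_{s\to1^-}(u*\varphi+K_s*h)=u*A\varphi\quad\hbox{a.e.}$$
Both ends are continuous, so they agree everywhere. Thus $Au=v$ as distributions on each set $x-B_1$, and hence on $\R^n$. This proves Theorem~\ref{thm:der}$(b)$.

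\step{2}{From $\Delta u$ to $\nabla u$ and $D^2u$ in Case II.}

Let $Y=X$ if $p>1$ and $Y=\text{weak-}L^1(\R^n,\nu)$ if $p=1$. We use the weighted Calder\'on--Zygmund theorem in the following form, see \cite{KW} and \cite[Chapter~7]{Duo}: a Fourier multiplier whose symbol $b$ satisfies $|\partial^\kappa b(\xi)|\leq C_\kappa|\xi|^{-|\kappa|}$ for all multi-indices $\kappa$ extends from $C_c^\infty$ to a bounded operator from $X$ into $Y$. This applies to the operators $T_\gamma$ with symbols $(i\xi)^\gamma/(1+|\xi|^2)$, $|\gamma|\leq2$.

For $\varphi\in C_c^\infty(\R^n)$ we have $T_\gamma(f*\varphi)=f*G*\partial^\gamma\varphi$. This is clear for $f\in C_c^\infty(\R^n)$, and it extends to $f\in X$ because both sides are continuous from $X$ into $Y$. Take $f=u-\Delta u$, which is in $X$ by Step 1. Since $G*\partial^\gamma\varphi\in\T$, we can move $1-\Delta$ onto this function, and we get
$$T_\gamma(f*\varphi)=\partial^\gamma(u*\varphi).$$
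Now let $\varphi$ be a radially decreasing mollifier. By Lemma~\ref{lem:kernels}, $f*\varphi_\vep\to f$ in $X$, so $\partial^\gamma(u*\varphi_\vep)\to T_\gamma f$ in $Y$ as $\vep\to0^+$. For $p>1$ it follows that $\partial^\gamma u=T_\gamma f\in X$, that is, $u\in W^{2,p}(\R^n,\nu)$. For $p=1$ and $|\gamma|=2$ this is the assertion on $D^2u$ in Remark~\ref{rem:meaning}.\qed

\subsection{Proof of parts $(c)$}

By hypothesis, $A^\beta u\in X$ for some $0<\beta<1$. Theorem~\ref{thm:identity} with this $\beta$ gives
$$A^su=u+K_s*(A^\beta u-u)\to u\quad\hbox{a.e.~as }s\to0^+.$$
The limit in $X$, which is assumed to exist, must then be $u$.\qed

\end{document}
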